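# Gauss–Berezin operators without transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin attached Gauss–Berezin operators to contractive Lagrangian super-linear relations and proved a product formula for transversal pairs. He asked whether the definitions can be extended so that the formula holds for all pairs. We construct such an extension, classify its morphisms, prove that it is universal, and determine its operators. We show that no extension based on submodules alone exists. We also determine exactly which irreducible lowest weight modules of $\mathfrak{osp}(2p|2q)$ extend to Neretin's domain: they are the constituents of tensor powers of the spinor representation. In particular, there are unitarizable modules that do not extend.

## 1. Setting and known results

Let $A$ be the complex Grassmann algebra on $a_1,a_2,\dots$, with maximal ideal $\mathfrak m$. A bar denotes reduction modulo $\mathfrak m$, called the *body*. The sign $\doteq$ means equality up to an even invertible element of $A$.

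**Relations.** Let $x=(z_1,\dots,z_p,\xi_1,\dots,\xi_q)$, with $z_i$ even and $\xi_j$ odd. Let $V_{p,q}$ be the $A$-span of the operators $x_i,\partial_{x_i}$, with the supercommutator as its orthosymplectic form. Its body is the sum of a *bosonic* symplectic space and a *fermionic* quadratic space. We write $V^-$ for $V$ with the opposite form. Direct sums of the spaces $V_{p,q}$ are identified with such spaces by renumbering variables. We identify $V_{0,q}^-$ with $V_{0,q}$ by multiplication by $\sqrt{-1}$.

A *subspace* is a graded direct summand. A *Lagrangian* is an isotropic subspace of half rank. A complex bosonic Lagrangian relation is *contractive* if it corresponds to a bounded Gaussian operator. This means that the symmetric matrix $S$ of the kernel has $\|S\|\le1$ and its two diagonal blocks have norm $<1$.

A **relation** $P:V\to W$ will mean a Lagrangian in $V^-\oplus W$ with contractive bosonic body. We write $QP$ for the set-theoretic product, and put
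$$\ker P=P\cap V,\qquad \operatorname{indef}P=P\cap W,\qquad \delta(Q,P)=\dim(\ker\bar Q\cap\operatorname{indef}\bar P).$$
The pair is *transversal* if $\delta(Q,P)=0$. Contractive bosonic relations are closed under direct sums and products, and are always transversal [N1, §3].

**Operators.** Let $\mathcal S(V_{p,q})=A\otimes\mathcal S_p\otimes\Lambda[\xi]$, where $\mathcal S_p$ is the Schwartz space in the Bargmann–Fock model and the tensor product is algebraic. Let $\Pi$ be the total parity operator. A homogeneous kernel $K(x,y)$ defines, initially on polynomials, the $A$-linear operator
$$\operatorname{Op}(K)f=K(x,\partial_y)\,(\Pi^{|K|}f)(y)\big|_{y=0}.$$
Put $R_j=(\xi_j+\partial_{\xi_j})\Pi$. Conjugation by $R_j$ is the reflection $\sigma_j:\xi_j\leftrightarrow-\partial_{\xi_j}$, which fixes the other generators. We write $R_J,\sigma_J$ for products over an index set $J$. (Neretin uses $a_i\mapsto-a_i$ instead of $\Pi$. The two differ by $\xi\mapsto-\xi$ and give the same class of operators.)

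We use the following result.

**Theorem N** (Neretin [N1, §§5, 7–9, in particular Theorems 9.3 and 9.4]). *For each relation $P:V\to W$ there is a continuous homogeneous $A$-linear operator $\mathfrak B(P):\mathcal S(V)\to\mathcal S(W)$ with nonzero body, unique up to $\doteq$, such that*
$$w\,\mathfrak B(P)=\mathfrak B(P)\,v\qquad\text{for all }(v,w)\in P.\tag{1}$$
*Say that $P$ is in the main chart if it projects isomorphically onto the span of the multiplications in $V$ and the derivatives in $W$. These relations correspond exactly to the operators $\operatorname{Op}(e^\Phi)$, where $\Phi$ is an even quadratic form with contractive bosonic body. Every relation is $\sigma_JP\sigma_{J'}$ with $P$ in the main chart.*

*If $P,Q$ are transversal, then $QP$ is a relation and $\mathfrak B(Q)\mathfrak B(P)\doteq\mathfrak B(QP)$. Otherwise $\mathfrak B(Q)\mathfrak B(P)\equiv0\pmod{\mathfrak m}$.*

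The $\mathfrak B(P)$ are the *Gauss–Berezin operators*. Question 10.1 of [N1] asks (a) whether the definitions can be extended to make the product formula valid for all pairs, and (b) whether certain sums of Pfaffians should count as Gaussians. Conjecture 10.4 there predicts that unitary representations of classical supergroups extend, as in Theorem N, to some domain in a Grassmannian.

To my knowledge, Theorem N is the best previous result on these questions. The sequel [N2] treats infinitely many variables and super-annuli.

Non-transversal composition is understood over a field. For complex fermions the product of operators is zero [N3]. Li-Bland and Weinstein [LW] showed that the Wehrheim–Woodward category of symplectic vector spaces has as morphisms the pairs (relation, nonnegative integer). Related constructions over fields appear in [L] and [JPZ]. Over $A$ such pairs do not suffice, as the example in §5 shows.

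I use three earlier ideas: the category of words modulo transversal composition [WW], its two-term factorization [W], and the presentation of a relation by an unreduced Lagrangian [LW]. The last goes back to Hörmander's generating families.

## 2. New results

Let $H_k=V_{0,k}$, with odd variables $\theta_1,\dots,\theta_k$, and let $I_k\subset H_k$ be the span of the $\partial_{\theta_i}$. For any Lagrangian $I\subset H_k$ define the relation
$$r_I=\{(w+i,\,w):w\in W,\ i\in I\}:\ W\oplus H_k\to W.$$
Let $G_k$ be the group of isometries of $V^-\oplus W\oplus H_k$ that preserve $I_k$ and induce the identity on $I_k^\perp/I_k=V^-\oplus W$.

**Theorem A.** *There is a category $\mathcal G$ with objects $V_{p,q}$ and*
$$\operatorname{Hom}_{\mathcal G}(V,W)=\bigsqcup_{k\ge0}\{\text{relations }L:V\to W\oplus H_k\text{ with }\bar L\supset\bar I_k\}\big/G_k .$$
*For the class $\mathbf P$ of $L$, call $d(\mathbf P)=k$ its defect and $\bar{\mathbf P}=\bar L/\bar I_k$ its body. Its shadow $|\mathbf P|$ is the image of $L\cap I_k^\perp$ in $V^-\oplus W$. Then:*

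*(a) The morphisms of defect $0$ are the relations. For transversal relations, $Q\circ P=QP$. The class of $L$ equals $r_{I_k}\circ L$.*

*(b) Bodies and shadows compose set-theoretically, and*
$$d(\mathbf Q\circ\mathbf P)=d(\mathbf Q)+d(\mathbf P)+\delta(\mathbf Q,\mathbf P).$$

*(c) Every assignment from relations to a category that preserves identities and transversal products extends uniquely to a functor on $\mathcal G$.*

**Theorem B.** *The assignment $\mathfrak B$ extends to $\mathcal G$, uniquely up to $\doteq$, so that*
$$\mathfrak B(\mathbf Q)\,\mathfrak B(\mathbf P)\doteq\mathfrak B(\mathbf Q\circ\mathbf P)\qquad\text{for all composable }\mathbf P,\mathbf Q.$$
*Equation (1) holds for $(v,w)\in|\mathbf P|$. Moreover:*

*(a) The operators of morphisms of defect $k$ are, up to $\doteq$, exactly the operators $R_J\operatorname{Op}(K)R_{J'}$ with*
$$K=e^{\Phi}\,\partial_{\theta_k}\!\cdots\partial_{\theta_1}\exp\Big(\sum_i\theta_i\ell_i+\sum_{i<j}c_{ij}\theta_i\theta_j\Big)=e^{\Phi}\sum_{|T|\ \mathrm{even}}\pm\operatorname{Pf}(c_T)\prod_{i\notin T}\ell_i .\tag{2}$$
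*Here $\Phi(x,y)$ is as in Theorem N, the $c_{ij}\in\mathfrak m$ are even, the $\ell_i(x,y)$ are odd linear forms with coefficients in $\mathfrak m$, and $T\subset\{1,\dots,k\}$. As $k$ varies, these are exactly the finite products of Gauss–Berezin operators. Two factors always suffice.*

*(b) $\mathfrak B(\mathbf P)\equiv0\pmod{\mathfrak m^{d(\mathbf P)}}$. In particular, $\mathfrak B(Q)\mathfrak B(P)\equiv0\pmod{\mathfrak m^{\delta(Q,P)}}$ for relations $P,Q$. The exponent is sharp. Each defect gives operators not obtained from any smaller defect.*

*(c) No rule assigning operators $C(R)$ to submodules $R\subset V\oplus W$ satisfies $\mathfrak B(Q)\mathfrak B(P)\in A\cdot C(QP)$ for all relations $P,Q$.*

This answers both parts of Question 10.1 affirmatively. The extended functor is not faithful; for example, many morphisms have operator $0$.

The third result determines the representations for which such a theorem holds. The terms are defined in §6.

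**Theorem C.** *Let $p,q\ge1$. An irreducible lowest weight $\mathfrak{osp}(2p|2q)$-module extends to the Lagrangian domain if and only if it occurs in a tensor power of the spinor representation. In that case it has an extension to all even endomorphisms of $V_{p,q}$ in $\mathcal G$, with the product formula valid for all pairs. For every $p,q\ge1$, uncountably many unitarizable modules do not extend.*

Thus Conjecture 10.4 is false if its unspecified domain is taken to be the domain of Theorem N, or the identity component of that domain. I make no claim about smaller domains.

## 3. Construction of the category

We use standard linear algebra over the local ring $A$. Homogeneous vectors form a basis of a subspace exactly when their bodies are independent. An even map of free modules of finite rank is surjective exactly when its body is. In that case its kernel is a subspace whose body is the kernel of the body map.

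Let $L$ be a Lagrangian and $J$ an isotropic subspace with $\bar J\cap\bar L=0$. The pairing map $L\to J^*$ is then surjective. Its kernel $L\cap J^\perp$ is a subspace whose body meets $\bar J$ trivially. By a rank count, it maps isomorphically onto a Lagrangian $L_J\subset J^\perp/J$. This construction commutes with taking bodies.

**Definition.** A *presentation* from $V$ to $W$ is a tuple $(E,I,L,\varphi)$ consisting of:

- a free orthosymplectic module $E$ of finite rank;
- an isotropic subspace $I$ and a Lagrangian $L$ in $E$;
- an even, form-preserving surjection $\varphi:I^\perp\to V^-\oplus W$ with kernel $I$.

Its defect is $\dim(\bar I\cap\bar L)$, its body is $\bar\varphi(\bar L\cap\bar I^\perp)$, and its shadow is $\varphi(L\cap I^\perp)$. We require that $\bar I\cap\bar L$ be purely fermionic and that the bosonic part of the body be contractive. The presentation is *minimal* if $\bar I\subset\bar L$.

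If $J\subset I$ is a subspace with $\bar J\cap\bar L=0$, the *reduction by $J$* is $(J^\perp/J,\,I/J,\,L_J,\,\varphi)$. Since $J\subset I\subset I^\perp\subset J^\perp$, reduction preserves $\bar I\cap\bar L$, the body and the shadow. Two successive reductions amount to one reduction.

Two presentations are *equivalent* if they are connected by reductions and isomorphisms.

**Lemma 1.** *Each equivalence class contains exactly one minimal presentation up to isomorphism.*

*Proof.* The reduction by $J$ is minimal exactly when $\bar J\oplus(\bar I\cap\bar L)=\bar I$. Such a $J$ exists.

Choose, independently of $J$, a subspace $C\subset L$ with $\bar C\oplus(\bar L\cap\bar I^\perp)=\bar L$. The pairing of $\bar L$ with $\bar I$ has kernels $\bar L\cap\bar I^\perp$ and $\bar I\cap\bar L$. Hence $C$ and $J$ pair perfectly. Both are isotropic, so $E_0=J^\perp\cap C^\perp$ maps isometrically onto both $J^\perp/J$ and $C^\perp/C$. We have
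$$I=J\oplus(I\cap C^\perp),\qquad I^\perp=J\oplus(I^\perp\cap C^\perp),\qquad L=C\oplus(L\cap J^\perp),$$
and each second summand lies in $E_0$.

The reduction by $J$ is therefore isomorphic to the following presentation. Its space is $C^\perp/C$, its isotropic subspace is the image of $I\cap C^\perp$, its Lagrangian is $L/C$, and its map is induced by $\varphi|_{I^\perp\cap C^\perp}$. This description does not involve $J$.

So all minimal reductions of a presentation are isomorphic. A minimal reduction of a reduction is a minimal reduction of the original. Its isomorphism class is thus an invariant of the equivalence class. ∎

**Composition.** Given presentations $(E_1,I_1,L_1,\varphi_1):V\to W$ and $(E_2,I_2,L_2,\varphi_2):W\to Y$, put
$$E=E_1\oplus E_2,\qquad L=L_1\oplus L_2,\qquad I=(\varphi_1\oplus\varphi_2)^{-1}(0\oplus\Delta_W\oplus0),$$
where $\Delta_W$ is the diagonal. Then $I^\perp$ is the preimage of $V^-\oplus\Delta_W\oplus Y$. Let $\varphi$ be the resulting map to $V^-\oplus Y$.

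By this definition, bodies and shadows compose set-theoretically. Sending an element of $\bar I\cap\bar L$ to its $W$-coordinate gives an exact sequence
$$0\to(\bar I_1\cap\bar L_1)\oplus(\bar I_2\cap\bar L_2)\to\bar I\cap\bar L\to\operatorname{indef}\bar{\mathbf P}\cap\ker\bar{\mathbf Q}\to0,$$
where $\bar{\mathbf P},\bar{\mathbf Q}$ are the two bodies. The bosonic facts in §1 now show that the composite is a presentation. The sequence also gives the defect formula.

Composition is associative, since both triple composites use the preimage of the two diagonals. Reducing a factor by $J$ amounts to reducing the composite by $J$. Hence composition descends to equivalence classes, which we take as the morphisms of $\mathcal G$.

A relation is a presentation with $I=0$. If $P,Q$ are transversal, their composite can be reduced by all of $\Delta_W$, and the result is $QP$.

Let $L:V\to W\oplus H$ be a relation, with $H=H_k$, and let $I\subset H$ be a Lagrangian. They define the *split presentation* $(V^-\oplus W\oplus H,\,I,\,L,\,\text{projection})$.

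**Lemma 2.** *This split presentation is equivalent to $r_I\circ L$. Every minimal presentation is isomorphic to a split one with $I=I_k$.*

*Proof.* Write $H=I\oplus I'$ with $I'$ Lagrangian. Reduce $r_I\circ L$ by $\Delta_W\oplus\Delta_{I'}$. This is allowed because $\ker\bar r_I=\bar I$. Each class in $\Delta_{I'}^\perp/\Delta_{I'}$, taken inside $H\oplus H^-$, has a unique representative $(i+i',i)$ with $i\in I$ and $i'\in I'$. Sending it to $i+i'$ is an isometry onto $H$. It identifies the reduction with the split presentation.

In a minimal presentation, $I$ has rank $0|k$. An even linear section of $\varphi$ embeds $V^-\oplus W$ isometrically in $E$. The orthogonal complement of its image contains $I$ as a Lagrangian. A hyperbolic basis identifies this pair with $(H_k,I_k)$. ∎

Every morphism is thus a product of two relations. Since identity relations are transversal to all relations, they are identities in $\mathcal G$. Isomorphisms of split presentations with $I=I_k$ are exactly elements of $G_k$. Lemmas 1 and 2 now give the stated description of $\operatorname{Hom}_{\mathcal G}$. This proves Theorem A(a) and (b).

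## 4. The universal property

Let $\mathcal W$ be the category generated by symbols $[P]$, one for each relation, subject to $[1]=1$ and $[Q][P]=[QP]$ for transversal pairs. By §3 there is a functor $\mathcal W\to\mathcal G$ that is surjective on morphisms. Theorem A(c) follows once we show that it is injective.

For any relation $Q$,
$$[Q][r_I]=[r_I][Q\oplus1_H],\tag{3}$$
because both pairs are transversal and have the same product. Also $[r_I][r_{I'}]=[r_{I\oplus I'}]$, because $\operatorname{indef}\bar r_{I'}=0$.

**Step 1. Every word equals some $[r_I][L]$.** By induction and (3), it suffices to treat a word $[Q][L]$. Let $Q:X\to Y$, and write $X=X_b\oplus X_f$ with $X_b=V_{p,0}$ and $X_f=V_{0,q}$. Define the relation
$$\widetilde Q=\{(x_b+x_f;\ y,u,x_f):(x_b+u,y)\in Q\}:\ X\to Y\oplus X_f^-\oplus X_f .$$
If $\Delta\subset X_f^-\oplus X_f$ is the diagonal, then $Q=r_\Delta\widetilde Q$. This product is transversal, since vectors in the indefinity of the body of $\widetilde Q$ have last coordinate zero.

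The fermionic body of $\widetilde Q$ has zero kernel, so $\widetilde Q$ is transversal to every $L$. Hence $[Q][L]=[r_\Delta][\widetilde QL]$.

**Step 2. We may assume $\bar I\subset\bar L$ and $I=I_k$.** Choose a hyperbolic decomposition $H=H'\oplus H''$, $I=I'\oplus I''$, with $\bar I'=\bar I\cap\bar L$. Then $r_{I''}$ is transversal to $L$, so
$$[r_I][L]=[r_{I'}][r_{I''}L].$$
The presentation on the right is minimal. Finally, an isometry $(H',I')\to(H_k,I_k)$ can be absorbed into the two factors, because its graph is transversal to everything.

**Step 3. $[r_I][gL]=[r_I][L]$ for $I=I_k$ and $g\in G_k$.**

Suppose first that $g$ fixes $V^-$ pointwise. Then it is an isometry of $W\oplus H$ whose bosonic body is the identity, and $r_Ig=r_I$. Thus $[r_I][gL]=[r_I][g][L]=[r_I][L]$.

Suppose next that $g$ fixes $W$ pointwise. Regard $L$ as a relation $L^\flat:V\oplus H^-\to W$. Put
$$c=\{(v;\,v,h,h)\}:V\to V\oplus H^-\oplus H,\qquad \iota=\{(v;\,v,i):i\in I\}:V\to V\oplus H^-.$$
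The products $L=(L^\flat\oplus1_H)\,c$ and $\iota=r_I\,c$ are transversal, because the diagonal meets neither summand of $\bar H^-\oplus\bar H$. By (3),
$$[r_I][L]=[r_I][L^\flat\oplus1_H][c]=[L^\flat][r_I][c]=[L^\flat][\iota].$$
Since $(gL)^\flat=L^\flat g^{-1}$ and $g^{-1}\iota=\iota$, the claim follows in this case too.

It remains to show that these two kinds of elements generate $G_k$. Put $X=V^-\oplus W$. Given an even linear map $\psi:X\to I$, extend it by zero on $H$, and let $\psi^\dagger$ be its adjoint. The skew-adjoint operator $\psi-\psi^\dagger$ maps $H\to X\to I\to0$. Hence $e_\psi=\exp(\psi-\psi^\dagger)$ lies in $G_k$, fixes $I$ pointwise, and equals $1+\psi$ on $X$.

Any $g\in G_k$ restricts on $X$ to $1+\psi_V+\psi_W$, where $\psi_V:V^-\to I$ and $\psi_W:W\to I$. So $g=e_{\psi_V}e_{\psi_W}h$, with $h$ fixing $X$ pointwise. Each of the three factors fixes $V^-$ or $W$ pointwise.

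Now take two words with the same image in $\mathcal G$. Steps 1 and 2 bring them to minimal split form. By Lemma 1 these forms differ by an element of $G_k$. By Step 3 the words are equal. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Apply Theorem A(c) to $\mathfrak B$, with values in the category of continuous homogeneous operators modulo $\doteq$. This gives the extension, its uniqueness and the product formula. Equation (1) passes to products, and shadows compose set-theoretically. So (1) holds on $|\mathbf P|$.

**(a)** Write $\mathbf P=r_{I_k}\circ L$ with $\bar L=\bar{\mathbf P}\oplus\bar I_k$. After composing with reflections of $V$ and $W$, we may assume that $\bar{\mathbf P}$ is in the main chart. Then $\bar L$ is in the main chart, and therefore so is $L$. Hence $\mathfrak B(L)\doteq\operatorname{Op}(e^\Psi)$, where
$$\Psi=\Phi(x,y)+\sum_i\theta_i\ell_i(x,y)+\sum_{i<j}c_{ij}\theta_i\theta_j .$$
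The condition $\bar I_k\subset\bar L$ says that $\partial_{\theta_i}e^{\bar\Psi}=0$ for all $i$, that is, $\bar\ell_i=0$ and $\bar c_{ij}=0$. Conversely, each such $\Psi$ defines a minimal presentation of defect $k$.

The operator $\partial_{\theta_k}\cdots\partial_{\theta_1}\Pi^k$ is $A$-linear and satisfies (1) for $r_{I_k}$. So it is $\mathfrak B(r_{I_k})$. Composing it with $\operatorname{Op}(e^\Psi)$ gives (2). The last two assertions follow from functoriality and $\mathbf P=r_{I_k}\circ L$.

**(b)** Even elements of $\mathfrak m$ lie in $\mathfrak m^2$. So each term of (2) has coefficients in $\mathfrak m^{|T|}\mathfrak m^{k-|T|}=\mathfrak m^k$.

Now take $V=0$, $W=V_{1,0}$, $\Phi=0$, $c=0$ and $\ell_i=a_iz$. Then $\delta(r_{I_k},L)=k$ and $K=\pm a_1\cdots a_kz^k$, which is nonzero modulo $\mathfrak m^{k+1}$.

By (a), a morphism $0\to V_{1,0}$ of defect less than $k$ has kernel $e^{\Phi'}$ times a polynomial of degree less than $k$. But $e^{-\Phi'}K$ has a nonzero coefficient of $z^k$. So $K$ does not arise from a smaller defect.

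**(c)** Let $a=a_1$ and $|t|<1$. Let $P_t:0\to V_{1,0}\oplus H_1$ have kernel $\exp(tz^2/2+az\theta)$. It is spanned by
$$\partial_z-tz-a\theta\qquad\text{and}\qquad\partial_\theta+az.$$
Let $Q=r_{I_1}$. The annihilator of $a$ in $A$ is $Aa$, so
$$QP_t=\{\lambda(\partial_z-tz)+\mu az:\lambda a=0\}=aV_{1,0},$$
independently of $t$. On the other hand, $\mathfrak B(Q)\mathfrak B(P_t)1\doteq az\,e^{tz^2/2}$.

The vector $C(aV_{1,0})1$ would lie in $A\otimes F$ for some finite-dimensional $F\subset\mathcal S_1$, and so would all its $A$-multiples. But the functions $ze^{tz^2/2}$ are linearly independent. This is a contradiction. ∎

All the morphisms $Q\circ P_t$ have defect $1$. So even the shadow and the defect together do not determine the operator, in contrast with the situation over a field.

## 6. Proof of Theorem C

### Definitions

Fix $V=V_{p,q}$ with $p,q\ge1$, and let $U=\mathbb C^{p|q}$ be the span of the $x_i$. Realize $\mathfrak g=\mathfrak{osp}(2p|2q)=\mathfrak n_-\oplus\mathfrak k\oplus\mathfrak n_+$ with the summands spanned respectively by
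$$\partial_i\partial_j,\qquad x_i\partial_j+\tfrac12(-1)^{|x_i|}\delta_{ij},\qquad x_ix_j.$$
Thus $\mathfrak k=\mathfrak{gl}(U)$. The spinor representation is $\mathbb C[x]$.

An *irreducible lowest weight module* is an irreducible $\mathfrak g$-module $(M,\pi)$, locally finite under $\mathfrak{so}(2q)$, generated by a finite-dimensional irreducible $\mathfrak k$-module $\tau$ killed by $\mathfrak n_-$. It is determined by $\tau$, and we write $M=M(\tau)$. We ignore overall parity shifts. The eigenspaces $M_0=\tau,M_1,\dots$ of $1\in\mathfrak k$ are finite-dimensional.

Call a relation *even* if $\mathfrak B(P)$ is even. The even relations $V\to V$ form the identity component of Neretin's domain. Parity extends to $\mathcal G$ by Theorem A(c).

We say that $M$ **extends to the Lagrangian domain** if the following data exist. There is a locally convex space $\mathcal M$ containing $M$ densely, to which the projections $\operatorname{pr}_j:M\to M_j$ extend continuously. For each even relation $P:V\to V$ there is a continuous even $A$-linear operator $T(P)$ on $A\otimes\mathcal M$. These satisfy:

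- **(E1)** $T(Q)T(P)\doteq T(QP)$ for transversal pairs.
- **(E2)** $T(\operatorname{graph}(e^Xh))\doteq e^{\pi(X)}\pi(h)$ on $A\otimes M$. Here $X\in(\mathfrak m\otimes\mathfrak g)_{\bar0}$, and $h\in GL_p(\mathbb C)\times SO_{2q}(\mathbb C)$ has first component of norm at most $1$. The operator $\pi(h)$ is obtained, up to a scalar, by exponentiation.
- **(E3)** Near each point of a chart with $\|S\|<1$, the $T(P)$ can be normalized so that all $\operatorname{pr}_jT(P)m$, $m\in M$, are holomorphic superfunctions of the coefficients of $\Phi$.

We use two published facts. Write $\lambda'$ for the conjugate of a partition $\lambda$, and $\langle r\rangle=\max(r,0)$.

**Super Schur duality** [BR, S]. The module $U^{\otimes d}$ is a direct sum of irreducible $\mathfrak k$-modules $S_\lambda U$ with $\lambda_{p+1}\le q$. With the odd variables ordered first, the highest weight of $S_\lambda U$ has $\xi_j$-component $\lambda'_j$ and $z_i$-component $\langle\lambda_i-q\rangle$.

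**Howe duality** [H, CZ]. For $n\ge0$, as a module over $O(n)\times\mathfrak g$,
$$\mathbb C[x]^{\otimes n}=\bigoplus_{\lambda_{p+1}\le q,\ \ \lambda_1'+\lambda_2'\le n}E_\lambda\otimes M\big(S_\lambda U\otimes\tfrac n2\operatorname{str}\big),\tag{4}$$
where the $E_\lambda$ are pairwise non-isomorphic irreducible $O(n)$-modules.

### Constituents of tensor powers extend

The assignment $P\mapsto\mathfrak B(P^{\oplus n})$ preserves transversal products. By Theorem A(c) it extends to a functor $T_n$ on $\mathcal G$.

In the main chart the kernel of $T_n(P)$ is $\exp\sum_{\alpha=1}^n\Phi(x^\alpha,y^\alpha)$, which is $O(n)$-invariant. The operator $T_n(\sigma_j)\doteq\prod_\alpha R_j^\alpha$ is a Clifford volume element times $\Pi^n$. It therefore transforms under $O(n)$ by the determinant. Hence $T_n(\mathbf P)$ commutes with $O(n)$ for every even morphism $\mathbf P$.

Let $M$ be the summand of (4) indexed by $\lambda$. Integrating a diagonal matrix coefficient of $E_\lambda$ over the compact group $O(n)$ gives a continuous projection of the Schwartz space onto a closure $\mathcal M$ of $M$. Restrict the operators $T_n(\mathbf P)$, for even $\mathbf P$, to $A\otimes\mathcal M$.

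The product formula then holds for all pairs. Condition (E2) follows from uniqueness in Theorem N. Condition (E3) holds because the matrix coefficients are polynomials in the coefficients of $\Phi$.

### No other module extends

**Lemma 3.** *If $M(\tau)$ extends, then $\tau\cong S_\lambda U\otimes\frac n2\operatorname{str}$ for some partition $\lambda$ and some $n\in\mathbb C$.*

*Proof.* For an even endomorphism $b$ of $A\otimes U$ with small body, let $P_b$ be the relation of the substitution operator $x_i\mapsto b(x_i)$. It lies in the main chart. If $g$ has body $1$, then $\operatorname{graph}(g)P_b=P_{gb}$.

Take a nonzero homogeneous $m\in\tau$, which we may assume even. By (E3),
$$t(b)=\operatorname{pr}_0T(P_b)m$$
defines an element of $\mathcal O\otimes\tau$, where $\mathcal O$ is the ring of germs at $0$ of holomorphic superfunctions on $\operatorname{End}U$. By (E2), $t$ does not vanish at small invertible complex $b$. So some component of $t$ is nonzero modulo the odd coordinates, and hence is not a zero divisor. By (E1) and (E2),
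$$t(gb)\doteq\pi(g)t(b)\qquad\text{whenever }\bar g=1.\tag{5}$$

For homogeneous $X\in\mathfrak k$, define the vector field $D_X$ by
$$f((1+\varepsilon X)b)=f(b)+\varepsilon(D_Xf)(b),$$
where $\varepsilon^2=0$ and $\varepsilon$ has the parity of $X$. Then $\nabla_X=\pi(X)-D_X$ is a representation of $\mathfrak k$ on $\mathcal O\otimes\tau$.

*Claim: $\nabla_Xt\in\mathcal O\,t$.* Fix $r\ge1$. Define an $A$-point $b_r$ by sending each odd coordinate to a generator of $A$, and each even coordinate $s_i$ to a sum of $r$ products of two generators. Use distinct generators throughout. Evaluation at $b_r$ identifies $B=\mathcal O/(s_i^{r+1})_i$ with a subalgebra of $A$.

The top coefficient makes $B$ a Frobenius algebra, so $B$ is self-injective. Hence there is a right $B$-linear retraction $A\to B$.

Take for $\varepsilon$ one unused generator, or a product of two. Then (5) gives $\varepsilon(\nabla_Xt)(b_r)\in A\,t(b_r)$. Taking the coefficient of $\varepsilon$ and applying the retraction gives $(\nabla_Xt)(b_r)\in B\,t(b_r)$. Thus
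$$\nabla_Xt\in\mathcal O\,t+(s_i^{r+1})_i\,(\mathcal O\otimes\tau)\qquad\text{for every }r.$$
Krull's intersection theorem, applied to the finitely generated $\mathbb C\{s\}$-module $(\mathcal O\otimes\tau)/\mathcal Ot$, proves the claim.

Write $\nabla_Xt=f_Xt$. The germ $f_X$ is unique. For the identity $1\in\mathfrak k$, the field $D_1$ is the Euler field. Choose an even germ $u$ with $D_1u=f_1-f_1(0)$, and replace $t$ by $e^ut$. Then $f_1$ becomes constant.

Since $[\nabla_1,\nabla_X]=0$, we get $D_1f_X=0$, so every $f_X$ is constant. Therefore $X\mapsto f_X$ is a character of $\mathfrak{gl}(U)$, and it equals $\frac n2\operatorname{str}$ for some $n\in\mathbb C$.

As $\pi(1)$ is scalar on $\tau$, the germ $t$ is an eigenvector of $D_1$. So it is a homogeneous polynomial, say of degree $d$. It defines a nonzero $\mathfrak k$-map
$$S^d(\operatorname{End}U)\to\tau\otimes(-\tfrac n2\operatorname{str}),$$
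with $\mathfrak k$ acting on $\operatorname{End}U$ by left multiplication. Up to parity, the source is a quotient of a sum of copies of $U^{\otimes d}$. Super Schur duality finishes the proof. ∎

Let $M$ extend, and take $\lambda,n$ from Lemma 3. The highest vector $v\in\tau$, with the odd variables first, has weights
$$\lambda'_j-\tfrac n2\ \text{ for }\xi_j,\qquad \langle\lambda_i-q\rangle+\tfrac n2\ \text{ for }z_i.$$

*Case $q\ge2$.* The elements $\xi_1\xi_2$ and $\partial_{\xi_2}\partial_{\xi_1}$ generate an $\mathfrak{sl}_2\subset\mathfrak{so}(2q)$. For this $\mathfrak{sl}_2$, the vector $v$ is a lowest vector of weight $\lambda_1'+\lambda_2'-n$. By local finiteness this weight is a nonpositive integer. So $n$ is an integer with $n\ge\lambda_1'+\lambda_2'$, and $M$ occurs in (4).

*Case $q=1$.* Let $\sigma=\sigma_1$. The twisted module $M^\sigma$ also extends, by $P\mapsto T(\sigma P\sigma)$. Lemma 3 gives parameters $\nu,\tilde n$ for it.

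The vector $v$ spans the unique line in $M$ killed by all $\partial_{z_i}\partial_{z_j}$, $\partial_{z_i}\partial_\xi$, $\xi\partial_{z_i}$, and by $z_i\partial_{z_j}$ for $i<j$. These operators span the nilradical of a Borel subalgebra, and their span is $\sigma$-stable. The reflection $\sigma$ changes the sign of the $\xi$-weight and fixes the $z$-weights. Therefore
$$\lambda_1'+\nu_1'=\frac{n+\tilde n}2,\qquad \langle\nu_i-1\rangle-\langle\lambda_i-1\rangle=\frac{n-\tilde n}2\quad(1\le i\le p).$$
So $n$ and $\tilde n$ are integers. Tensor powers of the spinor representation are $\sigma$-stable, so we may interchange $M$ and $M^\sigma$ and assume $n\ge\tilde n$.

Since $\lambda_{p+1}\le1$, the second equation gives $\lambda_2'\le\nu_2'\le\nu_1'$. The first then gives $\lambda_1'+\lambda_2'\le n$. Again $M$ occurs in (4).

### Unitarizable modules that do not extend

Continuous families of unitarizable modules are known; see [J]. We verify one family directly.

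Grade $\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g(j)$ by degree in $z$. Then $\mathfrak g(0)=\mathfrak{gl}_p\oplus\mathfrak{so}(2q)$. Let $\chi$ be the trace on $\mathfrak{gl}_p$, extended by zero. For real $s$, let $N=\bigoplus_{l\ge0}N_l$ be the module induced from the character $s\chi$ of $\mathfrak g(\le0)$. It carries the contravariant Hermitian form for $x_i^*=\partial_i$. Its quotient $M^s$ by the radical is irreducible.

The $N_l$ are finite-dimensional and $\mathfrak{so}(2q)$-stable. The generating vector generates a finite-dimensional $\mathfrak k$-module killed by $\mathfrak n_-$. So $M^s$ is an irreducible lowest weight module.

We show that the form is positive semidefinite for large $s$. Direct commutation shows that $\chi([X^*,Y])$ is positive definite on $\mathfrak g(1)\oplus\mathfrak g(2)$. Rescale these generators by $s^{-1/2}$. As $s\to\infty$, the Gram matrix of the PBW basis of each fixed $N_l$ tends to the corresponding Fock space Gram matrix. Hence for large $s$ the form is positive definite on all $N_l$ with $l\le2pq$.

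For these $l$ we get an orthogonal sum $N_l=\mathfrak g(2)N_{l-2}\oplus Z_l$, where $Z_l$ is killed by $\mathfrak g(-2)$. Since $\dim\mathfrak g(1)=2pq$, the PBW theorem shows that these $Z_l$ generate $N$ under $\mathfrak g(2)$. Thus $N$ is an orthogonal sum of finitely many lowest weight $\mathfrak{sp}(2p)$-modules. Their lowest $\mathfrak{gl}_p$-types come from a fixed finite list twisted by $s\chi$, and the form is positive on these types. By Harish-Chandra's theorem on holomorphic discrete series [HC], the contravariant form of each such module is positive for large $s$. So $M^s$ is unitarizable for all large $s$.

In any tensor power of $\mathbb C[x]$, the sum of the $z_1$-weight and the $\xi_1$-weight is an integer. For the generating vector of $M^s$ this sum is $s$. Hence for every large non-integer $s$, the unitarizable module $M^s$ does not extend. This completes the proof of Theorem C. ∎
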